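\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newtheorem{Defi}[theo]{Definition}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Corr}{{\rm Corr}}
\newcommand{\Rat}{{\rm Rat}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\SB}{{\rm SB}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cR}{\mathcal{R}}

\title{On the cancellation problem for stable birational types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the factors of a product of very general cubic threefolds, quartic threefolds and sextic double solids are determined, up to isomorphism, by the stable birational type of the product. This remains true after multiplication by any fixed variety. In particular, these threefolds are algebraically independent in the Grothendieck ring of varieties modulo the affine line. For arbitrary smooth projective varieties, we prove that cancellation and uniqueness of roots hold up to a cohomological form of stable birational equivalence.
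\end{abstract}

\section{Introduction}

All varieties in this paper are smooth, connected and projective over $\CC$, unless another field is specified. We write $X\sim Y$ when $X$ and $Y$ are stably birational, that is, when they become birational after multiplication by suitable projective spaces. The equivalence classes form a commutative monoid $\SB$ under the product of varieties, and its identity element is the class of stably rational varieties. Larsen and Lunts related this monoid to the Grothendieck ring of varieties, in which we denote by $\LL$ the class of the affine line.

\begin{theo}\label{theoLL} \cite{LL} Sending a smooth projective variety to its stable birational class induces a ring isomorphism $K_0({\rm Var}_\CC)/(\LL)\cong\ZZ[\SB]$.
\end{theo}

The first question about the multiplication in $\SB$ is the cancellation problem: what does a relation
\begin{equation}\label{eqcancel}
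X\times Z\sim Y\times Z
\end{equation}
say about $X$ and $Y$? It does not imply $X\sim Y$, since Shioda \cite{shioda} found elliptic curves with $E'\times E\cong E''\times E$ and $E'\not\cong E''$. Relations of a similar kind between abelian varieties give Poonen's zero divisors in the Grothendieck ring \cite{poonen}.

We are mostly interested in the case where $X$ and $Y$ are rationally connected. If $Z$ is not uniruled, it can then be cancelled by taking general fibers of the maximal rationally connected fibrations. This argument says nothing when $Z$ is rationally connected as well. For the same reason, the known results on algebraic independence in the Grothendieck ring, such as \cite{naumann} and \cite{liusebag}, give no information on rationally connected complex varieties modulo $\LL$. They rely on rational cohomology or on non-uniruled varieties. Over nonclosed fields, the relations between products of conics were determined by Koll\'ar \cite{kollar} using the Brauer group of the field.

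For a single Fano threefold, much more is now known. The very general quartic double solid is not stably rational by \cite{voisininvent}, and the same holds for the very general cubic threefold by the work of Engel, de Gaay Fortman and Schreieder \cite{EGFS}. After Shinder's work \cite{shinder} on the variation of stable birational types in families, Voisin obtained the following Torelli theorem.

\begin{theo}\label{theovoisin} \cite[Theorem 1.3]{voisinfano} Let $X$ be a very general member of the family of cubic threefolds, of quartic threefolds, or of sextic double solids. If $Y$ is a smooth member of the same family and $X\sim Y$, then $X\cong Y$.
\end{theo}

We solve the cancellation problem for products of these threefolds, with no assumption on $Z$.

\begin{theo}\label{theofano} Let each of $X_1,\ldots,X_r,Y_1,\ldots,Y_s$ be a smooth cubic threefold, quartic threefold or sextic double solid, and let $Z$ be any variety. Assume that
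$$X_1\times\cdots\times X_r\times Z\sim Y_1\times\cdots\times Y_s\times Z.$$

(a) If each $X_i$ and each $Y_j$ is very general, then $r=s$ and, after reordering, $X_i\cong Y_i$ for all $i$.

(b) Suppose that all the threefolds belong to the same family, and that only the $X_i$ are assumed very general. Then $r\leq s$ and, after reordering, $X_i\cong Y_i$ for $i\leq r$, while each $Y_j$ with $j>r$ has a cohomological decomposition of the diagonal.
\end{theo}

\begin{rema}{\rm The condition of being very general bears on each threefold separately (see Theorem \ref{theoinput}), and not on the tuple. Repetitions are allowed. For instance, the powers of a very general cubic threefold are pairwise not stably birational. The extra factors in (b) do occur, because some smooth cubic threefolds are stably rational \cite{TZ}.}
\end{rema}

Our second theorem concerns arbitrary varieties. We denote by $\Gamma_f$ the closure of the graph of a rational map $f$, which need not be dominant.

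\begin{theo}\label{theocancel} Let $X,Y,Z$ be varieties such that $X^n\times Z\sim Y^n\times Z$ for some $n\geq1$.

(a) For every integer $m\geq1$, there are rational maps $f:X\dashrightarrow Y$ and $g:Y\dashrightarrow X$ such that
\begin{align*}
[\Gamma_g\circ\Gamma_f]&=[\Delta_X]+[W]+m[V]\quad{\rm in}\ H^*(X\times X,\ZZ),\\
[\Gamma_f\circ\Gamma_g]&=[\Delta_Y]+[W']+m[V']\quad{\rm in}\ H^*(Y\times Y,\ZZ).
\end{align*}
Here $V,V',W,W'$ are algebraic cycles, and no component of $W$ or $W'$ dominates the first factor.

(b) If $X$ and $Y$ are rationally connected, there are $f$ and $g$ as in (a) with $V=V'=0$.

(c) $X$ has a cohomological decomposition of the diagonal if and only if $Y$ has one.
\end{theo}

\begin{rema}\label{remalimits}{\rm Shioda's example shows that (b) fails for arbitrary $X$ and $Y$, as its conclusion gives an isomorphism of integral Hodge structures on $H^1$. On the other hand, the conclusion of (b) is weaker than $X\sim Y$. Indeed, Ottem \cite{ottem} constructed a rationally connected threefold which has a cohomological decomposition of the diagonal and is not stably rational. We do not decide whether (\ref{eqcancel}) implies $X\sim Y$ for all rationally connected $X$ and $Y$.}
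\end{rema}

The consequences for the Grothendieck ring are the following.

\begin{theo}\label{theoring} Let $R=K_0({\rm Var}_\CC)/(\LL)$.

(a) There is a prime ideal $\mathfrak{p}\subset R$ such that the class of a variety $X$ in $R/\mathfrak{p}$ is equal to $1$ if $X$ has a cohomological decomposition of the diagonal, and is transcendental over $\ZZ$ otherwise.

(b) Let $(X_i)_{i\in I}$ be pairwise nonisomorphic threefolds, each of which is a very general cubic threefold, quartic threefold or sextic double solid. Then their classes are algebraically independent in $R$, and there is a ring retraction of $R$ onto the polynomial ring that they generate.
\end{theo}

The usual stable birational invariants, such as unramified cohomology, do not obey a K\"unneth formula. To cancel $Z$, we construct invariants which are multiplicative and take positive integer values. They come from a category of rational maps modulo homological equivalence, which is a quotient of the birational category of Kahn and Sujatha \cite{KS1}, \cite{KS2}. Section \ref{seccat} describes this category. In Section \ref{seccount} we apply to it the counting argument used by Lov\'asz \cite{lovasz} to prove cancellation for finite structures. This gives Theorems \ref{theocancel} and \ref{theoring}(a).

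In Section \ref{secthree} we define the multiplicity of a threefold in an arbitrary stable birational type, and prove that it is additive under products. Here we use two ingredients from \cite{voisinfano}: the argument which detects cohomological decompositions of the diagonal on $H^3$, and the Torelli theorem up to isogeny. Theorems \ref{theofano} and \ref{theoring}(b) follow. Finally, in Section \ref{seccubic}, we describe up to cohomological equivalence all the direct factors of a product of very general cubic threefolds.

\section{Rational maps and cohomological correspondences}\label{seccat}

We set $\Corr(X,Y)=\CH_{\dim X}(X\times Y)$, and refer to \cite[Chapters 16 and 19]{fulton} for correspondences and their cycle classes. An element $\Gamma\in\Corr(X,Y)$ induces morphisms of Hodge structures
$$\Gamma^*:H^i(Y,\ZZ)\rightarrow H^i(X,\ZZ)$$
and, for every field $K\supseteq\CC$, a map $\Gamma_*:\CH_0(X_K)\rightarrow\CH_0(Y_K)$. The degree of $\Gamma$ is the integer by which $\Gamma^*$ acts on $H^0$.

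We call $\Gamma$ {\it degenerate} if it is represented by a cycle supported on $D\times Y$, for a closed subset $D\subsetneq X$. Let $\eta_X\in X(\CC(X))$ be the generic point. The following conditions are equivalent:
\begin{equation}\label{eqdeg}
\Gamma\ \text{is degenerate};\qquad \Gamma_*=0\ \text{over every field}\ K;\qquad \Gamma_*[\eta_X]=0.
\end{equation}
The first implies the second because a $0$-cycle on $X_K$ can be moved off $D_K$. The third implies the first by the localization sequence, since $\Gamma_*[\eta_X]$ is the restriction of $\Gamma$ to the generic fiber of $X\times Y\rightarrow X$.

\begin{Defi} For $m\geq0$, let $\Corr_m(X,Y)$ be the quotient of $\Corr(X,Y)$ by the subgroup generated by the degenerate correspondences, those with zero class in $H^*(X\times Y,\ZZ)$, and the multiples of $m$. Let
$$\Rat_m(X,Y)\subset\Corr_m(X,Y)$$
be the set of classes of the graphs $\Gamma_f$ of rational maps $f:X\dashrightarrow Y$.
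\end{Defi}

Each of the three kinds of correspondences above is stable under composition on either side, and under external product, with arbitrary correspondences. For composition with degenerate ones, this follows from (\ref{eqdeg}). Thus both operations descend to $\Corr_m$. The group $\Corr_0(X,Y)$ is a subquotient of $H^*(X\times Y,\ZZ)$, so it is finitely generated, and the degree is well defined on it. For $m\geq1$, the group $\Corr_m(X,Y)$ is finite.

We write $f$ for the class of $\Gamma_f$. By (\ref{eqdeg}), a correspondence $\Gamma$ has class $f$ as soon as $\Gamma_*[\eta_X]=[f(\eta_X)]$. All the constant maps $X\rightarrow Y$ have the same class, which we denote by $c$. For every correspondence $\Gamma$ we have
\begin{equation}\label{eqconst}
c\circ\Gamma=(\deg\Gamma)\,c,\qquad \Gamma\circ c=(\deg\Gamma)\,c.
\end{equation}
In this notation, $X$ has a {\it cohomological decomposition of the diagonal} when ${\rm Id}_X=c$ in $\Corr_0(X,X)$.

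The next proposition is a form of known facts on $R$-equivalence (see \cite{KS1}). We give a direct proof.

\begin{prop}\label{propcat} For each $m\geq0$, the sets $\Rat_m(X,Y)$ are the sets of morphisms of a category $\cR_m$. The projections induce bijections
\begin{equation}\label{eqprod}
\Rat_m(T,X\times Y)\cong\Rat_m(T,X)\times\Rat_m(T,Y).
\end{equation}
Stably birational varieties are isomorphic in $\cR_m$.
\end{prop}

\begin{proof} Let $g:Y\dashrightarrow Z$ be a rational map with domain $U$, and let $y\in Y(K)$. We claim that $\Gamma_{g*}[y]$ is the class of a $K$-point of $Z$. We may assume $\dim Y>0$. Choose an integral curve in $Y_K$ which passes through $y$, is smooth at $y$, and meets $U_K$. Let $\iota:C\rightarrow Y_K$ be its normalization, and let $p\in C(K)$ be the point over $y$. The rational map $g\circ\iota$ extends to a morphism $h:C\rightarrow Z_K$. Choose a divisor $\xi$ on $C$ which is linearly equivalent to $p$ and supported in $\iota^{-1}(U_K)$. Then
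$$\Gamma_{g*}[y]=\Gamma_{g*}\iota_*\xi=h_*\xi=[h(p)],$$
which proves the claim. Given $f:X\dashrightarrow Y$, we apply this with $K=\CC(X)$ and $y=f(\eta_X)$. A $K$-point of $Z$ is a rational map $X\dashrightarrow Z$, so the class of $\Gamma_g\circ\Gamma_f$ lies in $\Rat_m(X,Z)$. Hence $\cR_m$ is a category. When $f(\eta_X)$ lies in the domain of $g$, the composite in $\cR_m$ is the class of the usual composite.

The map (\ref{eqprod}) is clearly surjective. Let $\delta:T\rightarrow T\times T$ be the diagonal. For rational maps $f_1:T\dashrightarrow X$ and $f_2:T\dashrightarrow Y$, the point $\delta(\eta_T)$ lies in the domain of $f_1\times f_2$, so
$$(f_1,f_2)=(f_1\times f_2)\circ\delta\quad{\rm in}\ \cR_m.$$
The graph of $f_1\times f_2$ is the external product of $\Gamma_{f_1}$ and $\Gamma_{f_2}$. The right-hand side therefore depends only on the classes of $f_1$ and $f_2$, which proves injectivity.

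A birational map is an isomorphism in $\cR_m$. The set $\Rat_m(T,\PP^r)$ has one element, since $\CH_0(\PP^r_K)=\ZZ$ for every $K$. By (\ref{eqprod}) and Yoneda's lemma, the projection $X\times\PP^r\rightarrow X$ is an isomorphism in $\cR_m$.
\end{proof}

\begin{Defi} We say that $X$ and $Y$ are cohomologically equivalent, and we write $X\approx Y$, if they are isomorphic in $\cR_m$ for every $m\geq1$.
\end{Defi}

If $X$ is rationally connected, the theorem of Bloch and Srinivas \cite{BS} gives an integer $e\geq1$ such that $e(\Delta_X-X\times x)$ is degenerate, where $x\in X(\CC)$. Thus
\begin{equation}\label{eqBS}
e({\rm Id}_X-c)=0\quad{\rm in}\ \Corr_0(X,X).
\end{equation}

\begin{lemm}\label{lemmzero} (a) A variety $X$ is cohomologically equivalent to a point if and only if it has a cohomological decomposition of the diagonal.

(b) Two rationally connected varieties $X$ and $Y$ are cohomologically equivalent if and only if they are isomorphic in $\cR_0$.
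\end{lemm}

\begin{proof} (a) The variety $X$ is isomorphic to a point in $\cR_m$ exactly when ${\rm Id}_X-c$ is divisible by $m$ in $\Corr_0(X,X)$. In a finitely generated abelian group, only $0$ is divisible by every $m\geq1$.

(b) Choose $e$ such that (\ref{eqBS}) holds for both $X$ and $Y$. By (\ref{eqconst}) and (\ref{eqBS}), every element of degree $0$ in $\Corr_0(T,X)$ is killed by $e$. Suppose that $f,f'\in\Rat_0(T,X)$ have the same image in $\Rat_e(T,X)$. Then $f-f'=e\Gamma$ for some $\Gamma$, which must have degree $0$, so $f=f'$. Hence $\Rat_0(T,X)\rightarrow\Rat_e(T,X)$ is bijective for every $T$, and the same holds for $Y$. An isomorphism between $X$ and $Y$ in $\cR_e$ therefore lifts to an isomorphism in $\cR_0$. The converse is clear.
\end{proof}

\section{Counting rational maps}\label{seccount}

For $m\geq1$, the number of elements of $\Rat_m(T,X)$ is a multiplicative stable birational invariant of $X$. In order to separate isomorphism classes in $\cR_m$, we replace the variety $T$ by a finite diagram of varieties.

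Fix $m\geq1$ and a full subcategory $\mathcal{C}\subset\cR_m$ with finitely many objects. A {\it finite presheaf} on $\mathcal{C}$ is a contravariant functor from $\mathcal{C}$ to finite sets. Any variety $X$, whether or not it belongs to $\mathcal{C}$, defines a finite presheaf $h_X=\Rat_m(-,X)$. For a finite presheaf $P$ on $\mathcal{C}$, we set
$$\mu_P(X)=|\Hom(P,h_X)|.$$
The data $m$ and $\mathcal{C}$ are considered as part of $P$.

\begin{prop}\label{propcount} (a) The number $\mu_P(X)$ is a positive integer, and
$$\mu_P(X\times Y)=\mu_P(X)\,\mu_P(Y),\qquad \mu_P({\rm pt})=1.$$

(b) One has $X\approx Y$ if and only if $\mu_P(X)=\mu_P(Y)$ for all $m$, $\mathcal{C}$ and $P$.
\end{prop}

\begin{proof} (a) The set $\Hom(P,h_X)$ is finite. It is nonempty because, by (\ref{eqconst}), sending every element of every $P(T)$ to $c$ is a morphism of presheaves. By (\ref{eqprod}) we have $h_{X\times Y}=h_X\times h_Y$, and $h_{\rm pt}$ is the final presheaf.

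(b) If $X\approx Y$, then $h_X\cong h_Y$ for all $m$ and $\mathcal{C}$, and the numbers agree. The converse is the argument of Lov\'asz \cite{lovasz}. Fix $m$, and let $\mathcal{C}$ have the objects $X$ and $Y$. For finite presheaves $P$ and $Q$, let ${\rm inj}(P,Q)$ be the number of injective morphisms $P\rightarrow Q$. A congruence on $P$ is a family of equivalence relations on the sets $P(T)$ which is compatible with the transition maps. Sorting morphisms according to the congruence that they induce, we get
$$|\Hom(P,Q)|=\sum_\theta{\rm inj}(P/\theta,Q),$$
where $\theta$ runs over the congruences on $P$. The equality relation contributes ${\rm inj}(P,Q)$. For every other $\theta$, the presheaf $P/\theta$ has fewer elements in total than $P$. By induction on this number, the assumption gives
$${\rm inj}(P,h_X)={\rm inj}(P,h_Y)\quad\text{for all}\ P.$$
Taking $P=h_X$ and $P=h_Y$, we find injective morphisms $h_X\rightarrow h_Y$ and $h_Y\rightarrow h_X$. As all the sets are finite, they are isomorphisms. Since $X$ and $Y$ belong to $\mathcal{C}$, Yoneda's lemma shows that they are isomorphic in $\mathcal{C}$, hence in $\cR_m$.
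\end{proof}

\begin{proof}[Proof of Theorem \ref{theocancel}] Propositions \ref{propcat} and \ref{propcount} give
$$\mu_P(X)^n\mu_P(Z)=\mu_P(Y)^n\mu_P(Z)$$
for every $P$. All these numbers are positive, so $\mu_P(X)=\mu_P(Y)$. Hence $X\approx Y$, which is statement (a). Statements (b) and (c) now follow from Lemma \ref{lemmzero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoring}(a)] The invariants $\mu_P$ define a homomorphism of monoids
$$\mu:\SB\rightarrow G:=\prod_P\QQ_{>0}^{\times}.$$
The abelian group $G$ is torsion-free. Thus $\ZZ[G]$ is a filtered union of rings of Laurent polynomials, and it is an integral domain. Using Theorem \ref{theoLL}, let $\mathfrak{p}$ be the kernel of the induced map $R=\ZZ[\SB]\rightarrow\ZZ[G]$. It is a prime ideal.

By Proposition \ref{propcount} and Lemma \ref{lemmzero}(a), we have $\mu(X)=1$ exactly when $X$ has a cohomological decomposition of the diagonal. Otherwise the powers of $\mu(X)$ are distinct elements of $G$, so they are linearly independent in $\ZZ[G]$.
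\end{proof}

\section{Products of rationally connected threefolds}\label{secthree}

Let $X$ be a rationally connected threefold such that $H^3(X,\ZZ)$ is torsion-free, and let $J^3(X)$ be its intermediate Jacobian. The following lemma is the argument of \cite[Proposition 3.5]{voisinfano}, stated for an arbitrary source variety.

\begin{lemm}\label{lemmH3} Let $T$ be a variety and let $\Gamma\in\Corr(T,X)$. If $\Gamma^*$ vanishes on $H^3(X,\ZZ)$, then $\Gamma=(\deg\Gamma)\,c$ in $\Corr_0(T,X)$.
\end{lemm}

\begin{proof} As $X$ is simply connected, $H^1(X,\ZZ)=H^5(X,\ZZ)=0$ and $H^2(X,\ZZ)$ is torsion-free. The torsion subgroups of $H^4(X,\ZZ)$ and $H^3(X,\ZZ)$ are isomorphic, so the whole cohomology is torsion-free. Since $H^2(X,\mathcal{O}_X)=0$, all the classes of degree $2$ and $4$ are Hodge classes. They are algebraic, by the Lefschetz theorem in degree $2$, and in degree $4$ by the integral Hodge conjecture for uniruled threefolds, proved in \cite[Theorem 2]{voisinhodge}.

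Choose divisors $D_i$ and $1$-cycles $C_i$ whose classes form dual bases of $H^2(X,\ZZ)$ and $H^4(X,\ZZ)$, and set
$$\pi=\Delta_X-X\times x-x\times X-\sum_i(D_i\times C_i+C_i\times D_i).$$
By the K\"unneth formula, $[\pi]=\sum_ja_j\otimes b_j$ with $a_j,b_j\in H^3(X,\ZZ)$. It follows that
$$[\pi\circ\Gamma]=\sum_j\Gamma^*a_j\otimes b_j=0.$$
All the terms of $\pi$ except the first two are degenerate, so $\pi={\rm Id}_X-c$ in $\Corr_0(X,X)$. We conclude by (\ref{eqconst}).
\end{proof}

By (\ref{eqconst}), the subgroup $\ZZ c$ is a two-sided ideal of the ring $\Corr_0(X,X)$. We set
$$A_X=\Corr_0(X,X)/\ZZ c.$$
This ring is finite by (\ref{eqBS}). An equality ${\rm Id}_X=kc$ forces $k=1$, so $A_X$ is zero exactly when $X$ has a cohomological decomposition of the diagonal.

Fix a quotient ring $A$ of $A_X$, and let $\rho:\Corr_0(X,X)\rightarrow A$ be the quotient map. Lemma \ref{lemmH3} says that, for $\Gamma\in\Corr(X,X)$,
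\begin{equation}\label{eqrho}
\Gamma^*=0\ {\rm on}\ H^3(X,\ZZ)\quad\Longrightarrow\quad\rho(\Gamma)=0.
\end{equation}

\begin{Defi} For any variety $Y$, let $F_A(Y)$ be the additive group of all functions of the form
$$\Rat_0(X,Y)\rightarrow A,\qquad f\mapsto\rho(\Gamma\circ f),$$
where $\Gamma\in\Corr_0(Y,X)$.
\end{Defi}

This group is finite, being finitely generated and killed by $|A|$. Up to isomorphism, it depends only on the isomorphism class of $Y$ in $\cR_0$. In particular it is a stable birational invariant of $Y$. Its essential property is part (c) below.

\begin{prop}\label{propadd} (a) One has $F_A(X)\cong A$.

(b) If every morphism of Hodge structures $H^3(X,\QQ)\rightarrow H^3(Y,\QQ)$ is zero, then $F_A(Y)=0$.

(c) For all varieties $Y$ and $Z$, one has $F_A(Y\times Z)\cong F_A(Y)\oplus F_A(Z)$.
\end{prop}

\begin{proof} (a) For $Y=X$ we have $\rho(\Gamma\circ f)=\rho(\Gamma)\rho(f)$. Evaluation at ${\rm Id}_X$ is therefore an isomorphism $F_A(X)\rightarrow A$.

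(b) For $\Gamma\in\Corr(Y,X)$, the image of $\Gamma^*:H^3(X,\ZZ)\rightarrow H^3(Y,\ZZ)$ is torsion. As $H^3(X,\ZZ)$ is torsion-free, $\Gamma_f^*\circ\Gamma^*$ vanishes on it for every $f$. We conclude by (\ref{eqrho}).

(c) Using (\ref{eqprod}), we associate with $(\phi,\psi)\in F_A(Y)\oplus F_A(Z)$ the function
$$(f_1,f_2)\mapsto\phi(f_1)+\psi(f_2)$$
on $\Rat_0(X,Y\times Z)$. If $\phi$ and $\psi$ are defined by $\Gamma_1$ and $\Gamma_2$, this function is defined by $\Gamma_1\circ{\rm pr}_Y+\Gamma_2\circ{\rm pr}_Z$. We thus have a homomorphism
$$F_A(Y)\oplus F_A(Z)\rightarrow F_A(Y\times Z).$$
It is injective because $\phi(c)=\psi(c)=0$ by (\ref{eqconst}).

For surjectivity, let $\Gamma\in\Corr(Y\times Z,X)$. Let $j_Y=({\rm Id}_Y,c)$ and $j_Z=(c,{\rm Id}_Z)$ be the inclusions of the two factors in $\cR_0$. It suffices to prove that
\begin{equation}\label{eqadd}
\rho(\Gamma\circ(f_1,f_2))=\rho(\Gamma\circ j_Y\circ f_1)+\rho(\Gamma\circ j_Z\circ f_2)
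\end{equation}
for all rational maps $f_1:X\dashrightarrow Y$ and $f_2:X\dashrightarrow Z$. Choose a point $x\in X(\CC)$ where both maps are defined, and consider the three morphisms $X\rightarrow X\times X$ given by
$$\delta(u)=(u,u),\qquad i_1(u)=(u,x),\qquad i_2(u)=(x,u).$$
Let $\Theta=\Gamma\circ\Gamma_{f_1\times f_2}\in\Corr(X\times X,X)$. Each of the three morphisms sends $\eta_X$ into the domain of $f_1\times f_2$. Hence, in $\Corr_0(X,X)$,
$$\Theta\circ\delta=\Gamma\circ(f_1,f_2),\qquad \Theta\circ i_1=\Gamma\circ j_Y\circ f_1,\qquad \Theta\circ i_2=\Gamma\circ j_Z\circ f_2.$$
Since $H^1(X,\ZZ)=0$ and $H^*(X,\ZZ)$ is torsion-free, we have
$$H^3(X\times X,\ZZ)={\rm pr}_1^*H^3(X,\ZZ)\oplus{\rm pr}_2^*H^3(X,\ZZ),$$
and $\delta^*=i_1^*+i_2^*$ on this group. The correspondence $\Theta\circ(\Gamma_\delta-\Gamma_{i_1}-\Gamma_{i_2})$ thus acts as zero on $H^3(X,\ZZ)$, and (\ref{eqadd}) follows from (\ref{eqrho}).
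\end{proof}

We deduce a general independence statement, in which the threefolds need not be very general or Fano.

\begin{theo}\label{theoindep} Let $(X_i)_{i\in I}$ be rationally connected threefolds with torsion-free $H^3(X_i,\ZZ)$. Assume that no $X_i$ has a cohomological decomposition of the diagonal, and that $\Hom(J^3(X_i),J^3(X_j))=0$ for $i\neq j$.

(a) Let $(a_i)$ and $(b_i)$ be families of nonnegative integers with finite support, and let $Z$ be any variety. If
$$\prod_iX_i^{a_i}\times Z\sim\prod_iX_i^{b_i}\times Z,$$
then $a_i=b_i$ for all $i$. In particular, the classes of the $X_i$ are algebraically independent in $\ZZ[\SB]$.

(b) If moreover ${\rm End}(J^3(X_i))=\ZZ$ for all $i$, the ring homomorphism
$$\ZZ[t_i,\,i\in I]\rightarrow\ZZ[\SB],\qquad t_i\mapsto[X_i],$$
has a left inverse which is a ring homomorphism.
\end{theo}

\begin{proof} (a) Fix $i$, and apply the construction above to $X=X_i$ and $A=A_{X_i}\neq0$. For $j\neq i$, the morphisms of Hodge structures $H^3(X_i,\QQ)\rightarrow H^3(X_j,\QQ)$ form the space $\Hom(J^3(X_i),J^3(X_j))\otimes\QQ=0$. Proposition \ref{propadd} therefore gives
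$$|A|^{a_i}\,|F_A(Z)|=|A|^{b_i}\,|F_A(Z)|,$$
whence $a_i=b_i$. Taking $Z$ to be a point, we see that distinct monomials in the $X_i$ are distinct elements of $\SB$. They are thus linearly independent in $\ZZ[\SB]$.

(b) Every self-correspondence of $X_i$ now acts on $H^3(X_i,\ZZ)$ as multiplication by an integer. By (\ref{eqrho}), the finite nonzero ring $A_{X_i}$ is a quotient of $\ZZ$. Choose a prime field $A_i$ which is a quotient of it, and set
$$v_i(Y)=\dim_{A_i}F_{A_i}(Y).$$
By Proposition \ref{propadd}, $v_i$ is a homomorphism from $\SB$ to the additive monoid of nonnegative integers, with $v_i(X_i)=1$ and $v_i(X_j)=0$ for $j\neq i$.

The Hodge structures $H^3(X_i,\QQ)$ are simple and pairwise nonisomorphic. Only finitely many of them embed in a given $H^3(Y,\QQ)$, so $v_i(Y)=0$ for all but finitely many $i$. The formula $[Y]\mapsto\prod_it_i^{v_i(Y)}$ defines the required left inverse.
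\end{proof}

To apply this to Fano threefolds, we need the following known results.

\begin{theo}\label{theoinput} Let $X$ be a very general cubic threefold, quartic threefold or sextic double solid. Then:

(i) $H^3(X,\ZZ)$ is torsion-free and ${\rm End}(J^3(X))=\ZZ$;

(ii) $X$ has no cohomological decomposition of the diagonal;

(iii) if $Y$ is a smooth member of the same family and $J^3(Y)$ is isogenous to $J^3(X)$, then $Y\cong X$.
\end{theo}

Property (i) is classical. It comes from the Lefschetz theorems and the Zariski density of the monodromy group in the symplectic group; see the proof of \cite[Corollary 3.6]{voisinfano}. Property (ii) is \cite[Theorem 2.7]{voisinfano}. It is due to \cite{EGFS} for cubics, by way of the criterion of \cite{voisinjems}, and to \cite{beauville} for sextic double solids. Property (iii) is \cite[Theorem 4.1(a),(b)]{voisinfano}, which builds on the variational Torelli theorems of Carlson--Griffiths and Donagi \cite{donagi}. Everywhere in this paper, ``very general'' may be taken to mean that (i), (ii) and (iii) hold.

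\begin{proof}[Proof of Theorems \ref{theofano}(a) and \ref{theoring}(b)] Let $X$ and $X'$ be very general members of the three families. Their intermediate Jacobians are simple by (i), so a nonzero homomorphism $J^3(X)\rightarrow J^3(X')$ is an isogeny. In the three families these abelian varieties have dimension $5$, $30$ and $52$ respectively. If such a homomorphism exists, $X$ and $X'$ thus belong to the same family, and $X\cong X'$ by (iii). Any collection of pairwise nonisomorphic very general members therefore satisfies all the assumptions of Theorem \ref{theoindep}. Both statements follow, using Theorem \ref{theoLL} for the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theofano}(b)] Let $X$ be one of the $X_i$, and take $A=A_X$. Let $Y$ be any smooth member of the same family. As $J^3(X)$ is simple and has the same dimension as $J^3(Y)$, a nonzero homomorphism $J^3(X)\rightarrow J^3(Y)$ is an isogeny, and then $Y\cong X$ by (iii). Hence $F_A(Y)=0$ unless $Y\cong X$. Comparing the orders of $F_A$ on the two sides of the relation, we find that $X$ occurs as many times among the $Y_j$ as among the $X_i$.

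It follows that $r\leq s$ and that, after reordering, $Y_i\cong X_i$ for $i\leq r$. With $Z'=X_1\times\cdots\times X_r\times Z$, the relation becomes
$$Z'\sim Y_{r+1}\times\cdots\times Y_s\times Z'.$$
For every $P$ as in Section \ref{seccount}, the positive integers $\mu_P(Y_j)$ with $j>r$ have product $1$, so they are all equal to $1$. By Proposition \ref{propcount} and Lemma \ref{lemmzero}(a), these $Y_j$ have a cohomological decomposition of the diagonal.
\end{proof}

\begin{rema}{\rm The very general quartic double solid satisfies (i) and (ii) by \cite{voisininvent} and \cite{voisinfano}. Theorem \ref{theoindep} therefore also applies to very general quartic double solids with pairwise nonisogenous intermediate Jacobians.}
\end{rema}

\section{The case of cubic threefolds}\label{seccubic}

Theorem \ref{theofano} compares two factorizations into Fano threefolds. For cubics we can also describe the factorizations into arbitrary varieties, by using the composition law given by collinear points (see \cite{manin}).

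\begin{theo}\label{theofactors} Let $X_1,\ldots,X_r$ be very general cubic threefolds, and let $Y,Y'$ be varieties such that $Y\times Y'\sim X_1\times\cdots\times X_r$. Then there is a subset $S\subset\{1,\ldots,r\}$ such that, in $\cR_0$,
$$Y\cong\prod_{i\in S}X_i,\qquad Y'\cong\prod_{i\notin S}X_i.$$
\end{theo}

We fix one representative in each isomorphism class of very general cubic threefolds, and use only these. For a morphism $f$ of $\cR_0$, we write $\overline{f}=f-c$ in the corresponding group $\Corr_0$.

\begin{prop}\label{propmatrix} Let $T=X_1\times\cdots\times X_r$ and $T'=X'_1\times\cdots\times X'_s$ be products of very general cubic threefolds. Then $\Rat_0(T,T')$ is in bijection with the set of $s\times r$ matrices $(a_{ji})$ over $\FF_2$ such that $a_{ji}=0$ whenever $X'_j\neq X_i$. Under these bijections, composition is the product of matrices.
\end{prop}

\begin{proof} Let $X$ be a very general cubic threefold. It has a unirational parametrization of degree $2$ \cite[Appendix B]{CG}. Thus $2$ kills the $0$-cycles of degree $0$ on $X_K$ for every $K$, and (\ref{eqdeg}) gives $2\,\overline{{\rm Id}_X}=0$. On the other hand, $\overline{{\rm Id}_X}\neq0$ by Theorem \ref{theoinput}(ii).

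Let $\tau:X\times X\dashrightarrow X$ send two points to the third point of $X$ on the line joining them. Let $(u,v)$ be the generic point of $X\times X$, and let $K=\CC(X\times X)$. The cycle $u+v+\tau(u,v)$ is cut out by a line. Its class in $\CH_0(X_K)$ thus comes from $\CH_0(X)=\ZZ$, and is $3[x]$ for $x\in X(\CC)$. By (\ref{eqdeg}) we get
\begin{equation}\label{eqtau}
\overline{\tau}=-\overline{{\rm pr}_1}-\overline{{\rm pr}_2}=\overline{{\rm pr}_1}+\overline{{\rm pr}_2}.
\end{equation}

Let $p_i:T\rightarrow X_i$ be the projections, and let $E=\{i:\,X_i=X\}$. The classes $\overline{p_i}$ with $i\in E$ are killed by $2$. Composing them with the inclusions of the factors of $T$ shows that they are linearly independent over $\FF_2$. Let $M\subset\Corr_0(T,X)$ be their span. We claim that $f\mapsto\overline{f}$ is a bijection from $\Rat_0(T,X)$ onto $M$.

This map is clearly injective. We have $H^3(T,\ZZ)=\bigoplus_ip_i^*H^3(X_i,\ZZ)$. By Theorem \ref{theoinput}(i) and (iii), for every rational map $f:T\dashrightarrow X$ there are integers $a_i$ such that $\Gamma_f^*=\sum_{i\in E}a_ip_i^*$ on $H^3(X,\ZZ)$. Lemma \ref{lemmH3}, applied to $\Gamma_f-\sum_{i\in E}a_i\Gamma_{p_i}$, gives
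$$\overline{f}=\sum_{i\in E}a_i\overline{p_i}\in M.$$
Conversely, the image contains $0=\overline{c}$ and the $\overline{p_i}$ with $i\in E$. It is closed under addition, because (\ref{eqtau}) gives $\overline{\tau\circ(f,g)}=\overline{f}+\overline{g}$. This proves the claim.

Let $p'_j$ be the projections of $T'$. We associate with $f\in\Rat_0(T,T')$ the matrix defined by $\overline{p'_j\circ f}=\sum_ia_{ji}\overline{p_i}$. By the claim and (\ref{eqprod}), this is a bijection onto the stated set of matrices. Finally, if $g\in\Rat_0(T',X)$ satisfies $\overline{g}=\sum_jb_j\overline{p'_j}$, then
$$\overline{g\circ f}=\overline{g}\circ f=\sum_jb_j\,\overline{p'_j\circ f}=\sum_{i,j}b_ja_{ji}\,\overline{p_i}.$$
This is the compatibility with the product of matrices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theofactors}] Let $T=X_1\times\cdots\times X_r$, and write $T_S=\prod_{i\in S}X_i$. As $Y\times Y'\cong T$ in $\cR_0$, there are morphisms $\alpha:Y\rightarrow T$ and $\beta:T\rightarrow Y$ in $\cR_0$ with $\beta\circ\alpha={\rm Id}_Y$.

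By Proposition \ref{propmatrix}, $\alpha\circ\beta$ is an idempotent in a product of matrix algebras over $\FF_2$, so it is conjugate to a diagonal idempotent. Hence there are a subset $S$ and morphisms $\alpha':T_S\rightarrow T$, $\beta':T\rightarrow T_S$ with
$$\beta'\circ\alpha'={\rm Id}_{T_S},\qquad \alpha'\circ\beta'=\alpha\circ\beta.$$
Then $\beta'\circ\alpha:Y\rightarrow T_S$ is an isomorphism, with inverse $\beta\circ\alpha'$. In the same way $Y'\cong T_{S'}$ for some $S'$. Now $T_S\times T_{S'}\cong T$ in $\cR_0$, so by Proposition \ref{propmatrix} each cubic occurs equally often on the two sides. We may therefore take $S'$ to be the complement of $S$.
\end{proof}

\begin{rema}{\rm Although the factors of a product of very general cubic threefolds are unique, the projections onto them are not. By Proposition \ref{propmatrix}, there is a homomorphism ${\rm Bir}(X^r)\rightarrow{\rm GL}_r(\FF_2)$ for a very general cubic threefold $X$. It is surjective. Indeed, for $i\neq j$, replacing the coordinate $x_j$ by $\tau(x_i,x_j)$ is a birational involution of $X^r$, and by (\ref{eqtau}) these involutions give all the elementary matrices.}
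\end{rema}

\begin{thebibliography}{99}

\bibitem{beauville} A. Beauville, A very general sextic double solid is not stably rational, Bull. Lond. Math. Soc. 48 (2016), 321--324.

\bibitem{BS} S. Bloch, V. Srinivas, Remarks on correspondences and algebraic cycles, Amer. J. Math. 105 (1983), 1235--1253.

\bibitem{CG} C. H. Clemens, P. Griffiths, The intermediate Jacobian of the cubic threefold, Ann. of Math. 95 (1972), 281--356.

\bibitem{donagi} R. Donagi, Generic Torelli for projective hypersurfaces, Compositio Math. 50 (1983), 325--353.

\bibitem{EGFS} P. Engel, O. de Gaay Fortman, S. Schreieder, Matroids and the integral Hodge conjecture for abelian varieties, arXiv:2507.15704.

\bibitem{fulton} W. Fulton, {\it Intersection theory}, second edition, Springer, 1998.

\bibitem{KS1} B. Kahn, R. Sujatha, Birational geometry and localisation of categories, Doc. Math., Extra Volume: Alexander S. Merkurjev's Sixtieth Birthday (2015), 277--334.

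\bibitem{KS2} B. Kahn, R. Sujatha, Birational motives, I: pure birational motives, Ann. K-Theory 1 (2016), 379--440.

\bibitem{kollar} J. Koll\'ar, Conics in the Grothendieck ring, Adv. Math. 198 (2005), 27--35.

\bibitem{LL} M. Larsen, V. Lunts, Motivic measures and stable birational geometry, Mosc. Math. J. 3 (2003), 85--95.

\bibitem{liusebag} Q. Liu, J. Sebag, The Grothendieck ring of varieties and piecewise isomorphisms, Math. Z. 265 (2010), 321--342.

\bibitem{lovasz} L. Lov\'asz, Operations with structures, Acta Math. Acad. Sci. Hungar. 18 (1967), 321--328.

\bibitem{manin} Yu. I. Manin, {\it Cubic forms}, second edition, North-Holland, 1986.

\bibitem{naumann} N. Naumann, Algebraic independence in the Grothendieck ring of varieties, Trans. Amer. Math. Soc. 359 (2007), 1653--1683.

\bibitem{ottem} J. C. Ottem, A remark on cohomological and Chow decompositions of the diagonal, arXiv:2611.31152.

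\bibitem{poonen} B. Poonen, The Grothendieck ring of varieties is not a domain, Math. Res. Lett. 9 (2002), 493--497.

\bibitem{shinder} E. Shinder, Variation of stable birational types of hypersurfaces, with an appendix by C. Voisin, arXiv:1903.02111.

\bibitem{shioda} T. Shioda, Some remarks on abelian varieties, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 24 (1977), 11--21.

\bibitem{TZ} Yu. Tschinkel, Z. Zhang, Universal torsors over quartic del Pezzo surfaces and stable rationality, arXiv:2608.20029.

\bibitem{voisinhodge} C. Voisin, On integral Hodge classes on uniruled or Calabi--Yau threefolds, in {\it Moduli spaces and arithmetic geometry}, Adv. Stud. Pure Math. 45 (2006), 43--73.

\bibitem{voisininvent} C. Voisin, Unirational threefolds with no universal codimension $2$ cycle, Invent. Math. 201 (2015), 207--237.

\bibitem{voisinjems} C. Voisin, On the universal ${\rm CH}_0$ group of cubic hypersurfaces, J. Eur. Math. Soc. 19 (2017), 1619--1653.

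\bibitem{voisinfano} C. Voisin, On the stable birational type of Fano threefolds, arXiv:2611.14417.

\end{thebibliography}
\end{document}
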